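\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cM}{\mathcal M}
\newcommand{\cX}{\mathcal X}
\newcommand{\cF}{\mathcal F}
\newcommand{\cE}{\mathcal E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\gn}{\mathfrak n}
\newcommand{\bS}{\mathbf S}
\newcommand{\ba}{\mathbf a}
\newcommand{\pscal}[1]{\left\langle #1\right\rangle}
\renewcommand{\phi}{\varphi}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\tr}{tr}

\title{Spin Symmetry Breaking in Multiconfiguration Methods\\ with Arbitrarily Many Determinants}
\author{Claude}
\date{Autonomous unpublished manuscript}

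\begin{document}
\maketitle

\begin{abstract}
The \emph{multiconfiguration method} describes $N$ electrons by means of $K$ optimized orbitals. Its solutions are often observed not to have a definite total spin. We prove that, for generic nuclei, no finite number of orbitals cures this defect. For all $N\geq3$ and all $K$, no ground state has a spin $0<S<N/2$, and no stationary state with $S_z\neq0$ does. We also show that the energy decreases strictly with each new orbital from $K=N+2$ on. When $N$ is odd, or $K\geq N+2$ is odd, the nonrelativistic limit of the multiconfiguration Dirac-Fock method is therefore either fully polarized or not an eigenfunction of $\bS^2$. The genericity condition is that the external potential solves no algebraic partial differential equation, and we verify it on explicit examples. For point nuclei we prove, without any genericity, that no Hartree-Fock solution is a pure doublet.
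\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

Multiconfiguration methods are among the main tools for computing open-shell atoms and molecules, with or without relativistic effects. The $N$-electron wavefunction is expanded in the Slater determinants built on $K$ orbitals, and these orbitals are optimized together with the coefficients. The problem is nonlinear, so its solutions need not carry the quantum numbers of the exact eigenfunctions. One may then have to choose between the lowest energy and the correct symmetry, which is L\"owdin's dilemma \cite{LP}. For the total spin this is called \emph{spin contamination}. It has been familiar since the first unrestricted Hartree-Fock calculations \cite{PN,Fu}.

In a relativistic calculation the spin cannot be imposed. Kim \emph{et al.} \cite{Kim} found that the contamination can survive in the nonrelativistic limit, where it spoils the probabilities of spin-forbidden transitions. Esteban, Lewin and Savin \cite{ELS} analyzed a model with five configurations for $Be$-like atoms. They proved symmetry breaking under two conditions, which they checked numerically. They expected the same outcome with more shells, and suggested that the phenomenon is inherent to the method. The underlying question is whether \emph{any} finite number of determinants can restore the symmetry of an open-shell system.

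\medskip

We answer this question for the total spin, for all $N\geq3$ and all $K$, when the external potential $V$ is generic. The precise condition, called \eqref{T} below, is that $V$ solves no algebraic partial differential equation. It does not depend on $N$ or $K$. It holds for all geometries and all charges once Gaussian nuclei are given an explicit, arbitrarily small deformation (Section \ref{sec:verif}).

As in \cite{ELS}, we take a state optimized with its quantum numbers imposed, here the spin $S$ and its projection $m$, and ask what becomes of it when the constraint is released. Theorem \ref{thm:spin}, Remark \ref{rmk:converse} and Corollary \ref{cor:main} give the following answer.
\begin{center}
\begin{tabular}{|l|l|}
\hline
$S=0$ or $S=N/2$ & remains stationary.\\
\hline
$0<S<N/2$ and $m=0$ & remains stationary, but is never a ground state.\\
\hline
$0<S<N/2$ and $m\neq0$ & is never stationary.\\
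\hline
\end{tabular}
\end{center}
The last line uses only the equations for the orbitals. It therefore covers excited states and any selection of configurations.

Singlets lead to a second question. Let $E_K$ be the lowest energy with $K$ orbitals. It is known that $E_{K+2}<E_K$ \cite{LB,Fr2}. The inequality $E_K<E_{K-1}$ means that no orbital is left empty. It is a hypothesis in Levitt's construction of solutions to the multiconfiguration Dirac-Fock (MCDF) equations \cite{Lev}, and empty orbitals are also an obstacle in the time-dependent theory \cite{BCMT}. Under \eqref{T} we prove this inequality for all $K\geq N+2$ (Theorem \ref{thm:rank}). Hence even a closed-shell molecule has no singlet ground state when $K\geq N+2$ is odd.

Both results rest on Theorem \ref{thm:indep}, which says that the orbitals and their products with the mean-field potentials are linearly independent. This turns the overdetermined equations of a symmetric state into algebraic conditions on its mixing coefficients. We then show that the Pauli principle excludes these conditions.

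Let us say clearly what is not proved. Point nuclei do not satisfy \eqref{T}, and neither does any radial potential. The atomic model of \cite{ELS} is thus not a special case of ours, and we say nothing about $\mathbf L^2$. For point nuclei we can only treat one determinant with $S=1/2$, but then for every molecule (Theorem \ref{thm:HF}). We begin with this case, in which the mechanism is easiest to see.

\section*{Notation}
\addcontentsline{toc}{section}{Notation}

Throughout, $N\geq3$. The potential $V\in L^2(\R^3)+L^\infty(\R^3)$ is real, and it is real-analytic on the complement $\Omega$ of a finite set. We put $h=-\Delta/2+V$ and
$$H=\sum_{i=1}^Nh_i+\sum_{1\leq i<j\leq N}\frac1{|x_i-x_j|}\qquad\text{on }\bigwedge\nolimits^NL^2(\R^3,\C^2).$$
A one-body operator $B$ acting on the $i$th electron is written $B_i$, and $d\Gamma(B)=\sum_iB_i$. The total spin is $\bS=\sum_i\mathbf s_i$. A wavefunction \emph{has spin} $S$ if $\bS^2\Psi=S(S+1)\Psi$, and it is \emph{of type} $(S,m)$ if in addition $S_z\Psi=m\Psi$. Spin $N/2$ means that $\Psi$ is symmetric in the spin variables.

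Wavefunctions are normalized and belong to $H^1$. The \emph{orbital space} of $\Psi$ is the smallest subspace $\cV$ such that $\Psi\in\bigwedge^N\cV$. Its dimension is the \emph{rank} of $\Psi$, and it is always finite here. A \emph{ground state} is a minimizer of
$$E_K=\inf\big\{\pscal{\Psi,H\Psi}\ :\ \operatorname{rank}\Psi\leq K\big\}.$$
Ground states exist for neutral molecules and positive ions \cite{Fr1,Lew}.

With $a$ and $a^*$ the annihilation and creation operators, let
$$\cM=\{a(\phi)\Psi:\phi\in\cV\}\subset\bigwedge\nolimits^{N-1}\cV.$$
We call $\Psi$ \emph{stationary} if its energy is unchanged to first order when an orbital is moved out of $\cV$. This means that every $\Phi\in\cM$ satisfies
\begin{equation}\label{Brillouin}
\pscal{a^*(\chi)\Phi,H\Psi}=0\qquad\text{for all }\chi\in H^1\cap\cV^\perp.
\end{equation}
All solutions of the multiconfiguration equations, and in particular all ground states, are stationary.

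\section{Model with one determinant and point nuclei}

In this section $V=-\sum_\nu Z_\nu/|x-R_\nu|$, with arbitrary positions $R_\nu$ and charges $Z_\nu>0$.

\begin{theorem}[No Hartree-Fock solution is a doublet]\label{thm:HF}
No stationary Slater determinant is of type $(1/2,\pm1/2)$. No ground state for $E_N$ has spin $1/2$.
\end{theorem}

The second assertion follows from the first by the next lemma, which holds for every $V$ and will be used again later.

\begin{lemma}\label{lem:weight}
If a ground state $\Psi$ for $E_K$ has spin $S$, then there is a ground state of type $(S,S)$ whose rank is at most that of $\Psi$.
\end{lemma}

\begin{proof}
For a spin rotation $R\in SU(2)$, let $\Psi_R=\lim_{t\to\infty}e^{t(S_z-S)}R\Psi$ be the component of $R\Psi$ with $S_z=S$. The map $e^{tS_z}R$ is the tensor power of an invertible one-body map, and the rank is lower semicontinuous. Hence $\operatorname{rank}\Psi_R\leq\operatorname{rank}\Psi$. By Schur's lemma,
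$$\int\pscal{\Psi_R,(H-E_K)\Psi_R}dR=\frac{\pscal{\Psi,(H-E_K)\Psi}}{2S+1}=0,\qquad\int\|\Psi_R\|^2dR=\frac1{2S+1}.$$
The first integrand is continuous and nonnegative. So every nonzero $\Psi_R$ is a multiple of a ground state.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:HF}]
A determinant of type $(1/2,1/2)$ is built on orthonormal functions $\phi_0,\dots,\phi_p$, with $N=2p+1$. All of them are occupied with spin up, and $\phi_1,\dots,\phi_p$ also with spin down. Assume that it is stationary. The $\phi_j$ are then analytic on $\Omega$ \cite{FHHS}. Put $W_{ij}=(\overline{\phi_i}\phi_j)*|x|^{-1}$.

Each of the two Fock operators preserves its occupied space. Their difference is the exchange operator of $\phi_0$, so $W_{0j}\phi_0\in\operatorname{span}(\phi_0,\dots,\phi_p)$ for $j\geq1$. We choose $\phi_1,\dots,\phi_p$ so as to diagonalize the compression of this exchange operator. Then $W_{0j}\phi_0=\alpha_j\phi_j+\beta_j\phi_0$, where $\alpha_j>0$ because $\overline{\phi_0}\phi_j\not\equiv0$. Thus
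\begin{equation}\label{eq:g}
\phi_j=g_j\phi_0,\qquad g_j=\frac{W_{0j}-\beta_j}{\alpha_j},\qquad-\Delta g_j=\frac{4\pi}{\alpha_j}|\phi_0|^2g_j.
\end{equation}
The spin-up equations now say that $h\phi_j$ is $\phi_0$ times a polynomial in the $W_{kl}$, for $0\leq j\leq p$. Writing $g=g_1$, we obtain
\begin{equation}\label{eq:g2}
\nabla\cdot(\phi_0^2\nabla g)=\phi_0\Delta\phi_1-\phi_1\Delta\phi_0=\phi_0^2\,w,
\end{equation}
where $w$ is such a polynomial. We show that \eqref{eq:g} and \eqref{eq:g2} prescribe different cusps at a nucleus.

Place a nucleus of charge $Z$ at the origin and let $r=|x|$. Near $0$, the $\phi_j$ and the $W_{ij}$ have the form $f_1+rf_2$ with $f_1,f_2$ analytic. For the orbitals this is the main theorem of \cite{FHHS}, whose proof treats the potentials at the same time. We expand such functions in homogeneous terms, and we call \emph{singular} the terms coming from $rf_2$, as well as their derivatives. The Laplacian is injective on the homogeneous terms of $rf_2$, since a homogeneous harmonic function of nonnegative degree is a polynomial.

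We have $\Delta\phi_0=(-2Z/r+O(1))\phi_0$. So the leading term of $\phi_0$ is a harmonic polynomial $P$, of degree $\ell$ say. Since $\Delta(rP)=2(\ell+1)P/r$, the singular term of degree $\ell+1$ is $-\zeta rP/2$, with $\zeta=2Z/(\ell+1)$. This is the cusp condition going back to Kato \cite{Ka}.

By \eqref{eq:g}, $g$ is not constant. Let $G$ be the leading term of $g-g(0)$, of degree $d\geq1$, and let $G^s$ be the singular term of $g$ of degree $d+1$. Put $\kappa=4\pi/\alpha_1$. The source in \eqref{eq:g} vanishes to order $2\ell$ if $g(0)\neq0$, with a polynomial leading term, and to order $2\ell+d$ otherwise. This leaves two cases:
\begin{enumerate}
\item[(a)] $G$ is a harmonic polynomial and $G^s=0$;
\item[(b)] $g(0)\neq0$, $d=2\ell+2$, and $G$ is a polynomial. After dividing $g$ and $w$ by $g(0)$, we have $\Delta G=-\kappa|P|^2$ and $\Delta G^s=\kappa\zeta r|P|^2$.
\end{enumerate}
By \eqref{eq:g2}, $w$ has no term of degree below $d-2$, and its term of degree $d-2$ is $P^{-2}\nabla\cdot(P^2\nabla G)$. Let $w^s$ be its singular term of degree $d-1$. The singular terms of degree $2\ell+d-1$ in \eqref{eq:g2} give
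$$\nabla\cdot(P^2\nabla G^s)-\zeta\nabla\cdot(rP^2\nabla G)=P^2w^s-\zeta r\,\nabla\cdot(P^2\nabla G).$$
As $P$ is harmonic, this reads
\begin{equation}\label{eq:cusp}
\Delta(PG^s)=P\Big(\frac{\zeta d}{r}\,G+w^s\Big).
\end{equation}
In case (a) it follows that $G$ is divisible by $r^2$, which is impossible for a nonzero harmonic polynomial.

Consider case (b), and set $g_0=1$. The function $\Delta W_{ij}=-4\pi|\phi_0|^2\overline{g_i}g_j$ has no singular term of degree $\leq2\ell$. So $W_{ij}$ has none of degree $\leq d$, and $w^s=0$. We multiply \eqref{eq:cusp} by $\overline P$ and integrate over the unit sphere, to get
$$(d+1)(2\ell+d+2)\int_{\mathbb S^2}|P|^2G^s=\zeta d\int_{\mathbb S^2}|P|^2G.$$
Let $|P|^2=\sum_{l\leq2\ell}Y_l$ be the expansion in spherical harmonics on $\mathbb S^2$. By (b),
$$\int_{\mathbb S^2}|P|^2G^s=\sum_l\frac{\kappa\zeta\|Y_l\|^2}{(d+1)(d+2)-l(l+1)}>0,\qquad\int_{\mathbb S^2}|P|^2G=-\sum_l\frac{\kappa\|Y_l\|^2}{d(d+1)-l(l+1)}<0.$$
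This is a contradiction.
\end{proof}

\section{Model with arbitrarily many determinants}

We now allow any finite rank, and we make the following assumption on the potential:
\begin{equation}\label{T}\tag{T}
\boxed{\text{the functions }\partial^\alpha V,\ \alpha\in\mathbb N^3,\text{ are algebraically independent over }\C.}
\end{equation}

We first write the equations in a convenient form. Let $\Psi$ be stationary. Let $\cW_0\subset H^1(\R^3,\C)$ be the span of the spin components of the elements of $\cV$, and let $\cW=\cW_0+\overline{\cW_0}$. We fix a \emph{real} orthonormal basis $u_1,\dots,u_n$ of $\cW$ and set
$$U_{kl}=(u_ku_l)*\frac1{|x|},\qquad\cX=\operatorname{span}\big\{u_j,\ U_{kl}u_j\big\}.$$
Operators on $\cW$ are identified with their matrices in this basis. The matrix $U(x)$ is the compression to $\cW$ of the multiplication by $|x-\cdot|^{-1}$.

The vectors $\psi_\sigma(x)=\Psi(x,\sigma;\cdot)$ span $\cM$. Given $\Phi\in\bigwedge^{N-1}\cV$, a spin $\sigma$ and a matrix $T$, we define two elements of $\cW_0$ by
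\begin{equation}\label{eq:f}
f(x)=\pscal{\Phi,\psi_\sigma(x)},\qquad f_T(x)=\pscal{\Phi,d\Gamma(T)\psi_\sigma(x)}.
\end{equation}
If $\Phi$ satisfies \eqref{Brillouin}, we take there $\chi=w\otimes\sigma$ with $w\perp\cW$, and we find
\begin{equation}\label{eq:EL}
hf+\sum_{k,l}U_{kl}\,f_{|u_k\rangle\langle u_l|}\in\cW.
\end{equation}
As $\Phi\in\cM$ and $\sigma$ vary, the functions $f$ span $\cW_0$. Since $h$ is real, we arrive at the closed system
\begin{equation}\label{eq:system}
\Delta u_j-2Vu_j\in\cX,\qquad\Delta U_{kl}=-4\pi u_ku_l.
\end{equation}
The $U_{kl}$ are bounded, so all these functions are smooth on $\Omega$ by elliptic regularity. They are then analytic on $\Omega$ \cite{Mo}.

\subsection{Independence of the orbitals and of their potentials}

The next result is the only place where \eqref{T} enters directly.

\begin{theorem}[Linear independence]\label{thm:indep}
Assume \eqref{T}, and let $\Psi$ be stationary. Then the functions $u_j$ and $U_{kl}u_j$, with $1\leq j\leq n$ and $1\leq k\leq l\leq n$, are linearly independent.
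\end{theorem}

The idea is that, under \eqref{T}, any relation between these functions may be differentiated with respect to $V$. We do so in the direction $e^{\xi\cdot x}$, where $\xi$ is large and close to a complex null vector, as in the complex geometrical optics of \cite{SU}. The orbitals then respond more strongly than the potentials, which separates them. The following lemma, proved in Appendix A, makes this precise.

Let $\cF$ be the field of fractions of the ring of complex-valued analytic functions on $\Omega$. Let
$$\cE=\cF((\xi_3^{-1}))((\xi_2^{-1}))((\xi_1^{-1}))$$
be the field of iterated formal Laurent series. Its elements are series in decreasing powers of $\xi_1$. We write $\deg$ for the highest power of $\xi_1$, with $\deg0=-\infty$. A \emph{null vector} is an $\omega\in\C^3\setminus\{0\}$ such that $\omega\cdot\omega=0$. For each null vector we choose a basis $D_1,D_2,D_3$ of complex directional derivatives such that
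$$D_2=\omega\cdot\nabla,\qquad\Delta=2D_1D_2+D_3^2.$$
These derivatives act on $\cE$ coefficient by coefficient.

\begin{lemma}[Variation with respect to $V$]\label{lem:delta}
For every nonzero polynomial $L$, the operator $L(D+\xi)$ is bijective on $\cE$. If \eqref{T} holds, there is a $\C$-linear map $\delta:\cF\to\cE$ such that
$$\delta(fg)=f\,\delta g+g\,\delta f,\qquad\delta(D_jf)=(D_j+\xi_j)\,\delta f,\qquad\delta V=1.$$
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:indep}]
We write $u=(u_1,\dots,u_n)$ and $b\cdot u=\sum_jb_ju_j$.

\emph{Step 1: the variations of $u$ and $U$.} Fix a null vector $\omega$ and apply $\delta$ to \eqref{eq:system}. The Laplacian becomes
$$\widetilde\Delta=2(D_1+\xi_1)(D_2+\xi_2)+(D_3+\xi_3)^2.$$
It raises the degree by exactly one, because $D_2+\xi_2$ is injective. Let $d=\max_j\deg\delta u_j$. The second equation in \eqref{eq:system} gives $\deg\delta U_{kl}\leq d-1$. The first one then gives
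$$\deg\big(\widetilde\Delta\,\delta u_j-2u_j\big)\leq d\qquad\text{for all }j.$$
This is impossible if $d\geq0$. Hence $d\leq-1$ and $\deg\delta U_{kl}\leq-2$. Moreover, the coefficient of $\xi_1^{-1}$ in $\delta u_j$ is
$$(D_2+\xi_2)^{-1}u_j=\sum_{k\geq0}(-1)^k\xi_2^{-k-1}(\omega\cdot\nabla)^ku_j.$$
Consequently, for every $b\in\cF^n$,
\begin{equation}\label{eq:key}
\deg(b\cdot\delta u)\leq-2\quad\Longrightarrow\quad b\cdot(\omega\cdot\nabla)^ku=0\ \text{ for all }k\geq0.
\end{equation}

\emph{Step 2: the vectors $(\omega\cdot\nabla)^ku$ span $\cF^n$.} Otherwise the Wronskian of the $u_j$ for the derivation $\omega\cdot\nabla$ vanishes. There is then a nonzero $b\in\cF^n$ such that
$$b\cdot u=0,\qquad(\omega\cdot\nabla)b=0.$$
Choose $b$ with as few nonzero entries as possible, one of them being $1$. Let $\omega'$ be any null vector, and $\delta'$ the associated map. The first assertion of Lemma \ref{lem:delta} and $(\omega\cdot\nabla)b=0$ give $\delta'b=0$. So $b\cdot\delta'u=0$, and \eqref{eq:key} yields $b\cdot(\omega'\cdot\nabla)u=0$.

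It follows that $b'=(\omega'\cdot\nabla)b$ satisfies the same two equations as $b$. It has fewer nonzero entries, so it vanishes. The null vectors span $\C^3$, hence $b$ is constant. This contradicts the linear independence of the $u_j$.

\emph{Step 3: conclusion.} A linear relation takes the form $b\cdot u=0$, where $b_j=c_j+\tr(C^jU)$, the $c_j$ are constants and the $C^j$ are constant symmetric matrices. Then $b\cdot\delta u=-\delta b\cdot u$ has degree at most $-2$. By \eqref{eq:key} and Step 2, we get $b=0$.

Taking the Laplacian of $b_j$ gives $u\cdot C^ju=0$, and applying $\delta$ gives $(C^ju)\cdot\delta u=0$. The same argument shows that $C^ju=0$. Thus $C^j=0$, and then $c_j=0$.
\end{proof}

We may therefore replace $U(x)$ by an arbitrary symmetric matrix in the equations.

\begin{corollary}[Algebraic form of the equations]\label{cor:alg}
Under the same assumptions, let $T$ be a real symmetric matrix. There is a real operator $L_T$ on $\cW$ such that the functions \eqref{eq:f} satisfy
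$$f_T=L_Tf$$
for both values of $\sigma$ and for every $\Phi\in\bigwedge^{N-1}\cV$ obeying \eqref{Brillouin}.
\end{corollary}

\begin{proof}
By Theorem \ref{thm:indep}, the formulas $\pi(u_j)=0$ and $\pi(U_{kl}u_j)=T_{kl}u_j$ define a linear map $\pi:\cX\to\cW$. It commutes with complex conjugation. Apply it to \eqref{eq:EL} and set $L_T=-\pi h$.
\end{proof}

For real $q\in\cW$, we will often use the amplitude for two electrons to occupy $q$,
\begin{equation}\label{eq:F}
F_\Psi(q)=\iint q(x_1)\,q(x_2)\,\Psi\,dx_1\,dx_2.
\end{equation}
It is antisymmetric in $\sigma_1,\sigma_2$. By polarization, $F_\Psi\equiv0$ if and only if $\Psi$ is antisymmetric in the space variables, that is, if and only if it has spin $N/2$.

\subsection{Study of the states of definite spin}

\begin{theorem}[Open-shell states are not stationary]\label{thm:spin}
Assume \eqref{T}. If $0<S<N/2$ and $m\neq0$, then no wavefunction of finite rank and of type $(S,m)$ is stationary.
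\end{theorem}

\begin{proof}
Suppose that $\Psi$ is stationary and of type $(S,m)$.

\emph{Step 1: the polarization matrix.} Let $Y_i=2\,\mathbf s_i\cdot\bS$. On states of spin $S$, its eigenvalues are $S+1$ and $-S$. Denote by $\tr'$ the partial trace over all the variables except $x_1$, and consider the real symmetric matrices
$$\gamma=\Re\tr'|\Psi\rangle\langle\Psi|,\qquad\gamma_Y=\Re\tr'|Y_1\Psi\rangle\langle\Psi|,$$
the real parts being taken entrywise. We have $\gamma>0$ by the definition of $\cW$, and $\gamma_Y\geq-S\gamma$. Hence $A=\gamma_Y\gamma^{-1}$ is diagonalizable over $\R$, and its eigenvalues are at least $-S$. By construction,
\begin{equation}\label{eq:A}
\Re\pscal{B_1\Psi,(Y_1-A_1)\Psi}=0\qquad\text{for every real matrix }B.
\end{equation}
Both $\Psi$ and $B_1\Psi$ have the quantum numbers $(S,m)$. By the Wigner-Eckart theorem, \eqref{eq:A} is equivalent to
\begin{equation}\label{eq:Xi}
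\Re\pscal{\Xi,B_1\Psi}=0,\qquad\text{where}\quad\Xi=\Big(\frac{2S(S+1)}m\,s_1^z-A_1\Big)\Psi.
\end{equation}

\emph{Step 2: a selection rule.} Fix a real $q\in\cW$. The vectors $\Phi_\sigma=\int q(x)\,\Xi(x,\sigma;\cdot)\,dx$ belong to $\cM$. Let $f$ and $f_T$ be the sums over $\sigma$ of the functions \eqref{eq:f} associated with $(\Phi_\sigma,\sigma)$. For real $w\in\cW$,
$$\int wf=\pscal{\Xi,\big(|q\rangle\langle w|\big)_1\Psi},\qquad\int wf_T=(N-1)\pscal{\Xi,\big(|q\rangle\langle w|\big)_1T_2\Psi}.$$
So $\Re f=0$ by \eqref{eq:Xi}, and Corollary \ref{cor:alg} gives $\Re f_T=0$. Taking $w=q$ and $T=|q\rangle\langle q|$, we find $\Re\pscal{\Xi,T_1T_2\Psi}=0$.

The contribution of $s_1^z$ is proportional to $\pscal{s_1^zF_\Psi(q),F_\Psi(q)}$. It vanishes, since the first two spins form a singlet in $F_\Psi(q)$. Thus $\Re\pscal{A_1\Psi,T_1T_2\Psi}=0$, and the same holds with $A_2$ by antisymmetry. This says that the derivative of $\|F_\Psi(e^{tA^*}q)\|^2$ vanishes at $t=0$. As $q$ is arbitrary and $A$ is real, this norm is constant in $t$.

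Now $F_\Psi(e^{tA^*}q)$ is a finite sum of real exponentials with vector coefficients. Being bounded on $\R$, it is constant. Differentiating at $t=0$ and polarizing in $q$, we see that $(A_1+A_2)\Psi$ is antisymmetric in $x_1,x_2$. It is therefore symmetric in $\sigma_1,\sigma_2$.

Let $\Pi_a$ be the spectral projections of $A$, which need not be orthogonal. For $\ba=(a_1,\dots,a_N)$, put $\Psi_\ba=(\Pi_{a_1}\otimes\dots\otimes\Pi_{a_N})\Psi$. We have proved that
\begin{equation}\label{eq:rule}
a_i+a_j\neq0\quad\Longrightarrow\quad\Psi_\ba\text{ is symmetric in }\sigma_i,\sigma_j.
\end{equation}

\emph{Step 3: the selection rule cannot hold.} Suppose that $\Psi_\ba\neq0$, and join $i$ to $j$ whenever $a_i+a_j\neq0$. This graph is disconnected, for otherwise $\Psi_\ba$ would have spin $N/2$. Hence there are $a\geq0$ and a nonempty proper subset $I\subset\{1,\dots,N\}$ such that $a_i=a$ on $I$ and $a_i=-a$ on $I^c$.

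Fix such a value of $a$. Let $\Pi$ be the spectral projection of $A$ associated with the set $\{a,-a\}$, and let $J=\Pi_a-\Pi_{-a}$, so that $A\Pi=aJ$. Set
$$\Psi'=\sum_{\ba\in\{a,-a\}^N}\Psi_\ba\neq0.$$
This function is antisymmetric and has spin $S$. By the previous paragraph, it is also obtained by applying $\Pi$ to the first electron of $\Psi$ only. We take $B=\Pi^*\Pi$ in \eqref{eq:A} and sum over the electrons. Since $\sum_iY_i=2\bS^2$, we obtain
\begin{equation}\label{eq:sum1}
2S(S+1)\|\Psi'\|^2=a\,\Re\pscal{\Psi',d\Gamma(J)\Psi'}.
\end{equation}
In particular $a>0$, so that $J^2=\Pi$. The choice $B=J^*\Pi$ gives in the same way
\begin{equation}\label{eq:sum2}
\Re\Big\langle\Psi',\sum_iY_iJ_i\Psi'\Big\rangle=aN\|\Psi'\|^2.
\end{equation}
Consider one term $\Psi_\ba$ of $\Psi'$, and let $\bS_I$ and $\bS_{I^c}$ be the total spins of its two groups of electrons. By \eqref{eq:rule}, these groups have the maximal spins $|I|/2$ and $|I^c|/2$. Therefore
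$$\sum_iY_iJ_i\Psi_\ba=2\big(\bS_I^2-\bS_{I^c}^2\big)\Psi_\ba=\frac{N+2}2\big(|I|-|I^c|\big)\Psi_\ba=\frac{N+2}2\,d\Gamma(J)\Psi_\ba.$$
Comparing \eqref{eq:sum1} with \eqref{eq:sum2}, we find
$$a^2=\frac{N+2}N\,S(S+1)>S^2.$$
But $-a$ is an eigenvalue of $A$, so $a\leq S$. This contradiction ends the proof.
\end{proof}

\begin{remark}
The matrix $A$ compares the spin occupations of the orbitals with their total occupations. It plays the role of the ratios of occupation numbers in \cite{Kim} and \cite{ELS}.
\end{remark}

\begin{remark}\label{rmk:converse}
The restrictions on $S$ and $m$ are optimal. Suppose that $\Psi$ is of type $(S,m)$, and that its energy is stationary under all spin-independent changes of the orbitals. By the Wigner-Eckart theorem, its first variation under a spin-dependent change is proportional to $m$. If $S=N/2$, then $\Psi$ is the product of a space function and a spin function, and this variation is a multiple of a spin-independent one. Hence $\Psi$ is stationary whenever $m=0$ or $S=N/2$.
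\end{remark}

\subsection{Study of the rank of the ground states}

Every wavefunction of rank at most $N+1$ is a single determinant, so $E_{N+1}=E_N$. Under \eqref{T}, this is the only case in which a new orbital is of no use.

\begin{theorem}[No orbital is left empty]\label{thm:rank}
Assume \eqref{T}, and let $K\geq N+2$. Every ground state for $E_K$ has rank exactly $K$. In particular, whenever $E_{K-1}$ is attained,
$$\boxed{E_K<E_{K-1}.}$$
\end{theorem}

\begin{proof}
Let $\Psi$ be a ground state with $\dim\cV<K$. By Lemma \ref{lem:weight} and the comment after \eqref{eq:F}, we may assume that
\begin{equation}\label{eq:alt}
\text{either $F_\Psi\not\equiv0$, or all the electrons have spin up.}
\end{equation}
For real $q\in\cW$, let $t_q$ be the compression to $\cV$ of $|q\rangle\langle q|\otimes1_{\C^2}$. These operators are nonnegative, they have rank at most two, and $\sum_jt_{u_j}=1$. Their rank is at most one in the second case of \eqref{eq:alt}. For $\Psi'\in\bigwedge^N\cV$, we have $F_{\Psi'}(q)\neq0$ if and only if $t_q$ has rank two and $a(e_2)a(e_1)\Psi'\neq0$, where $e_1,e_2$ is a basis of its range.

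\emph{Step 1: $\cM$ is invariant under $d\Gamma(t_q)$.} For every $\Phi\in\bigwedge^{N-1}\cV$ and $z\in\C$, the function $\Psi+z\,a^*(\chi)\Phi$ has rank at most $K$. So \eqref{Brillouin} holds for all these $\Phi$. If $\Phi\perp\cM$, then $f=0$ in \eqref{eq:f}, and $f_T=0$ by Corollary \ref{cor:alg}. For $T=|q\rangle\langle q|$ this says that $\Phi\perp d\Gamma(t_q)\cM$, as claimed.

\emph{Step 2: a commutative algebra.} The map $C\mapsto C_1\Psi$ is a bijection from $\operatorname{End}(\cV)$ onto $\cV\otimes\cM$. Let $\cC$ be the set of those $C$ for which $C_1\Psi$ is antisymmetric, that is, $C_1\Psi=\dots=C_N\Psi$. This is the analogue of Harrison's center of a symmetric form \cite{Ha}, and it is a commutative algebra for the same reason. Indeed, for $C,C'\in\cC$ and since $N\geq3$,
$$(CC')_1\Psi=C_1C'_2\Psi=C'_2C_3\Psi=C_3C'_1\Psi=(C'C)_1\Psi.$$
Thus $CC'=C'C$, and then $(CC')_1\Psi=C'_2C_2\Psi=(CC')_2\Psi$.

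By Step 1, the space
$$\mathcal N=\{C_1\Psi:C\in\cC\}=(\cV\otimes\cM)\cap\bigwedge\nolimits^N\cV$$
is invariant under $d\Gamma(t_q)$. In particular $d\Gamma(t_q)\Psi=C^q_1\Psi$ for some $C^q\in\cC$. For $C\in\cC$ we have
\begin{equation}\label{eq:der}
d\Gamma(t_q)\,C_1\Psi=\big([t_q,C]+CC^q\big)_1\Psi.
\end{equation}
Hence $C\mapsto[t_q,C]$ is a derivation of $\cC$. It generates a group of automorphisms, so it preserves the ideal $\gn$ of nilpotent elements of $\cC$.

\emph{Step 3: $\gn=0$.} In this step, \emph{invariant} means invariant under all the $t_q$, and \emph{generic} means outside a proper algebraic subset. On a nonzero invariant subspace, $t_q$ is nonzero for generic $q$.

Suppose that $\gn\neq0$. The span $\cV_1=\gn\cV$ is nonzero and invariant. It is proper, because some power of the ideal $\gn$ vanishes. Let $\cV_2$ be its orthogonal complement in $\cV$. Since $t_q$ has rank at most two, $\cV_1$ and $\cV_2$ are irreducible, and for generic $q$
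$$t_q=\lambda_1|e_1\rangle\langle e_1|+\lambda_2|e_2\rangle\langle e_2|,\qquad e_i\in\cV_i,\quad\|e_i\|=1,\quad\lambda_i>0.$$
So we are in the first case of \eqref{eq:alt}. The space $\gn\cV_1$ is a proper invariant subspace of $\cV_1$, hence it is zero. Thus every $C\in\gn$ vanishes on $\cV_1$ and maps $\cV_2$ into $\cV_1$.

We claim that $t_qCt_q\neq0$ for some $C\in\gn$ and some $q$. If not, then for generic $q$ and all $C\in\gn$,
$$(\lambda_1+\lambda_2)\,Ct_q=\big[t_q,[t_q,C]\big]-\lambda_1[t_q,C]\in\gn.$$
So $\gn t_q\subset\gn$ for all $q$, and $\gn^*e=\{C^*e:C\in\gn\}\subset\cV_2$ is invariant for every $e\in\cV_1\setminus\{0\}$. This space is nonzero by the definition of $\cV_1$, so it equals $\cV_2$. But $t_qCt_q=0$ for all $C\in\gn$ means that $e_2\perp\gn^*e_1$. This proves the claim.

For generic $q$ there is therefore a $C\in\gn$ with $\pscal{e_2,C^*e_1}\neq0$. From
$$\lambda_2\pscal{e_2,C^*e_1}e_2=t_qC^*e_1=\big(\lambda_1C-[t_q,C]\big)^*e_1$$
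we infer that $e_2=(C')^*e_1$ for some $C'\in\gn$. The partial scalar product of $\Psi$ with $e_1\otimes e_2$ is then that of $C'_2\Psi$ with $e_1\otimes e_1$. It vanishes, because $C'_2\Psi$ is antisymmetric. Hence $F_\Psi\equiv0$, a contradiction.

\emph{Step 4: $\Psi$ is a determinant.} As $\gn=0$, the algebra $\cC$ is a product of copies of $\C$, and it has no nonzero derivation. By \eqref{eq:der}, the self-adjoint operators $d\Gamma(t_q)$ commute on $\mathcal N$. So $\Psi$ is a sum of joint eigenvectors $\Psi'$. The eigenvalue $\lambda(q)$ of such a vector is a quadratic form in $q$, and $\sum_j\lambda(u_j)=N$.

In the first case of \eqref{eq:alt}, choose $\Psi'$ with $F_{\Psi'}\not\equiv0$. For generic $q$ it has a component in which the whole range of $t_q$ is occupied, so $\lambda(q)=\tr t_q$. In the second case $\lambda(q)\in\{0,\tr t_q\}$ and $\lambda\not\equiv0$, with the same conclusion. Thus $\lambda(q)=\tr t_q$ for all $q$. Summing over $q=u_j$ gives $N=\dim\cV$.

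\emph{Step 5: conclusion.} It remains to use $E_{N+2}<E_N$ \cite{LB,Fr2}. We include the argument for our class of potentials. Let $\phi_1,\phi_2\in\cV$ be orthonormal, let $P$ be the orthogonal projection on $\cV$, and put $\Theta=|x-y|^{-1}\phi_1\wedge\phi_2$, which is in $L^2$ by Hardy's inequality. Adding a double excitation to $\Psi$ gives a function of rank at most $N+2\leq K$. Minimality therefore implies $\big((1-P)\otimes(1-P)\big)\Theta=0$.

It follows that $\Theta=(P\otimes1+1\otimes P-P\otimes P)\Theta$ is a finite sum of products of functions with components in $\cX$. So $\Theta$ is analytic on $\Omega\times\Omega$, and so is $\phi_1\wedge\phi_2=|x-y|\Theta$. Restricting both to the lines $y=x+tv$ near $t=0$, we see that they vanish identically. This is absurd.
\end{proof}

\subsection{Conclusion}

Let $E_K(S)$ be the lowest energy among the wavefunctions of rank at most $K$ and of spin $S$. The preceding results combine into the following statement.

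\begin{corollary}[Symmetry breaking for every number of orbitals]\label{cor:main}
Assume \eqref{T}, and let $K\geq N\geq3$. No ground state for $E_K$ has a spin $0<S<N/2$. For these values of $S$, and whenever $E_K(S)$ is attained,
$$\boxed{E_K<E_K(S).}$$
If $N$ is odd, or if $K\geq N+2$ is odd, then a ground state either has spin $N/2$ or is not an eigenfunction of $\bS^2$.
\end{corollary}

\begin{proof}
By Lemma \ref{lem:weight}, a ground state of spin $S$ yields one of type $(S,S)$. Theorem \ref{thm:spin} excludes this for $0<S<N/2$. If $S=0$, then $N$ is even and $\cV$ is invariant under spin rotations, so $\dim\cV$ is even. For $K\geq N+2$ this dimension equals $K$, by Theorem \ref{thm:rank}.
\end{proof}

Since $E_K$ converges to the bottom of the spectrum of $H$, the value $S=N/2$ is also excluded for large $K$, unless the exact lowest energy is that of the fully polarized sector.

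We finally return to the relativistic problem. Let $V=-\mu*|x|^{-1}$, where $\mu\geq0$ has total charge $Z>N-1$. Levitt \cite[Theorem 2 and Corollary 1]{Lev} proved the following: if $E_K<E_{K-1}$, then the MCDF equations with $K$ orbitals have min-max solutions for a large speed of light $c$, and as $c\to\infty$ these converge in $H^1$, along subsequences, to ground states for $E_K$. In this setting $E_{K-1}$ is attained (see \cite{Lew} and \cite[Section 3]{Lev}). Theorem \ref{thm:rank} and Corollary \ref{cor:main} therefore give:

\begin{corollary}[The nonrelativistic limit of MCDF]
Assume in addition that $V$ satisfies \eqref{T}. Then these MCDF solutions exist for every $K\geq N+2$ and all large $c$. None of their nonrelativistic limits has a spin $0<S<N/2$. If $N$ or $K$ is odd, each limit either has spin $N/2$ or is not an eigenfunction of $\bS^2$.
\end{corollary}

\section{Verification of \eqref{T}}\label{sec:verif}

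A function which does not satisfy \eqref{T} is called \emph{differentially algebraic}. Such functions form a subfield of $\cF$ which is stable under differentiation \cite[Chapter II]{Ko}. It contains the Coulomb potentials and the Gaussians. The exceptional potentials thus form a linear subspace, and we only need one function outside of it. We take
$$g(x)=\sum_{n\geq1}2^{-n}\cos(k_n\cdot x),\qquad k_n=\big(e^{-n},\,e^{-\sqrt2\,n},\,e^{-\sqrt3\,n}\big).$$
This function is entire, and $|g|\leq1$ on $\R^3$.

\begin{theorem}[Explicit generic potentials]\label{thm:examples}
Condition \eqref{T} holds in each of the following cases:
\begin{enumerate}
\item $V=V_0+\varepsilon e^{-|x|^2}g$, where $V_0$ is any potential analytic on $\Omega$, for all $\varepsilon\in\R$ with at most one exception. If $V_0$ is created by point nuclei, the exception is $\varepsilon=0$.
\item $V=-\mu*|x|^{-1}$, where
$$\mu(x)=\big(1+\varepsilon g(x)\big)\sum_\nu c_\nu\,e^{-|x-R_\nu|^2/r_\nu^2},$$
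for all $0<|\varepsilon|\leq1$, all positions $R_\nu$, all radii $r_\nu>0$ and all weights $c_\nu>0$.
\end{enumerate}
\end{theorem}

\begin{proof}
By the field property and the relation $\Delta V=4\pi\mu$, the failure of either assertion would make $g$ differentially algebraic. Suppose then that $Q\big((\partial^\alpha g)_{|\alpha|\leq d}\big)=0$ for a polynomial $Q$. For a sequence of angles $\theta=(\theta_n)$, put
$$j(\theta)=\Big(\sum_n2^{-n}\Re\big(e^{i\theta_n}(ik_n)^\alpha\big)\Big)_{|\alpha|\leq d}.$$
This map is continuous on the infinite torus. At $\theta_n=k_n\cdot x$ it gives the derivatives of $g$ at $x$. The numbers $e^{-n}$ are linearly independent over $\mathbb Q$, so these points are dense by Kronecker's theorem. Hence $Q\circ j=0$ everywhere.

The numbers $\alpha_1+\sqrt2\,\alpha_2+\sqrt3\,\alpha_3$ are distinct, so a nonzero polynomial vanishes at only finitely many $k_n$. Any infinite family of the vectors $(k_n^\alpha)_{|\alpha|\leq d}$ therefore spans the whole space. Take $\theta_n=0$ for even $n$ and $\theta_n=\pi/2$ for odd $n$. At this point, the vectors $\partial j/\partial\theta_n$ with $n$ even span the coordinates with $|\alpha|$ odd. Those with $n$ odd span the coordinates with $|\alpha|$ even. So the range of $j$ has nonempty interior, and $Q=0$.
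\end{proof}

\section*{Appendix A. Construction of the variation $\delta$}
\addcontentsline{toc}{section}{Appendix A. Construction of the variation $\delta$}

We prove Lemma \ref{lem:delta}. The use of K\"ahler differentials to linearize differential equations is due to Johnson \cite{Jo}.

Let $\cD=\cF[D_1,D_2,D_3]$ be the ring of differential operators with coefficients in $\cF$. We make $\cE$ a left $\cD$-module by letting $D_j$ act as $D_j+\xi_j$. Every nonzero $L\in\cD$ then acts bijectively. To see this, write
$$L=\sum_{k\leq d}L_k\,D_1^k,\qquad L_k\in\cF[D_2,D_3],\quad L_d\neq0.$$
It acts as $\xi_1^dL_d$ plus terms containing lower powers of $\xi_1$. By induction on the number of variables, $L_d$ acts bijectively on the coefficient field $\cF((\xi_3^{-1}))((\xi_2^{-1}))$. The equation $Ly=z$ can thus be solved uniquely, one power of $\xi_1$ after the other. This proves the first assertion.

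The ring $\cD$ is a Noetherian domain. It therefore has a skew field of fractions $\mathcal Q$, and for any left $\cD$-module $\mathcal K$ the kernel of $\mathcal K\to\mathcal Q\otimes_\cD\mathcal K$ consists of the elements annihilated by some nonzero operator \cite{GW}. By the previous paragraph, the action of $\cD$ on $\cE$ extends to $\mathcal Q$.

Take for $\mathcal K$ the space of K\"ahler differentials of $\cF$ over $\C$. It is a $\cD$-module for the action
$$D_j(f\,dg)=(D_jf)\,dg+f\,d(D_jg).$$
In characteristic zero, algebraically independent elements have linearly independent differentials. So \eqref{T} says that the $\partial^\alpha(dV)=d(\partial^\alpha V)$ are linearly independent over $\cF$. In other words, no nonzero operator annihilates $dV$, and $1\otimes dV$ is a nonzero element of the $\mathcal Q$-vector space $\mathcal Q\otimes_\cD\mathcal K$.

There is therefore a $\mathcal Q$-linear map $\Lambda:\mathcal Q\otimes_\cD\mathcal K\to\cE$ which sends $1\otimes dV$ to $1$. The map $\delta f=\Lambda(1\otimes df)$ has all the required properties.\qed

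\end{document}
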